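\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\title{Pretty Good State Transfer in Grover Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Grover walk on a graph has pretty good state transfer from vertex $a$ to vertex $b$ if,
started in the uniform superposition of the arcs leaving $a$, it comes arbitrarily close to the corresponding state at $b$.
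On the hypercube $Q_d$, this is known to happen when $d$ is prime.
Our results are as follows:
\begin{itemize}
\item The Grover walk on $Q_d$ has pretty good state transfer if and only if
    $d$ is not divisible by $4$ or $d\equiv 8 \pmod{16}$.
    This settles the composite dimensions, which were left open by Chan and Zhan \cite{CZ}.
\item In every regular graph whose valency is not divisible by $4$, perfect state transfer in continuous time
    implies pretty good state transfer in the Grover walk.
    For the other valencies, it is enough to add one loop at each vertex.
    In contrast, the earlier solution for all hypercubes (due to Zhan \cite{ZhanCoins}) uses weighted coins.
\item In every regular graph, for all but finitely many $\ell$, adding $\ell$ loops at each vertex gives
    pretty good state transfer between all pairs of strongly cospectral vertices.
\end{itemize}
\end{abstract}

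\section{Introduction}

The Grover walk on a graph $X$ is a discrete-time quantum walk on the arcs of $X$.
One step $U$ applies the Grover reflection to the arcs leaving each vertex and then reverses every arc.
Moore and Russell \cite{MR} analyzed this walk on the hypercube $Q_d$.
Kempe \cite{Kempe} showed that after about $\pi d/2$ steps it is found at the vertex antipodal to its start
with probability $1-O(\log^3 d/d)$, whereas the classical random walk needs exponential time to get there.

Kempe's estimate concerns large $d$.
In a fixed dimension, one may ask whether the error can be made as small as we like by running the walk for longer.
Let $x_a$ be the uniform superposition of the arcs leaving $a$.
We say there is {\em pretty good state transfer} from $a$ to $b$ if
\begin{equation*}
\sup_{t\in\ZZ_{\geq 0}} \vert x_b^T U^t x_a\vert = 1.
\end{equation*}
For the continuous-time walk the answer is simple: every hypercube has perfect state transfer
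(see Christandl et al.\ \cite{CDEL}).

Chan and Zhan \cite{CZ} developed the theory of pretty good state transfer in discrete time.
They reduced it to a condition on the integer relations among $\pi$ and the arccosines of the eigenvalues.
With the theory of geodetic angles of Conway, Radin and Sadun \cite{CRS}, they proved that $Q_d$
has pretty good state transfer when $d$ is prime.
Zhan \cite{ZhanCoins} later reached every dimension by changing the coin on one arc at each vertex.
Bhakta and Bhattacharjya \cite{BB} gave a criterion for abelian Cayley graphs and classified the unitary Cayley graphs.
As far as we know, the question for the Grover coin on hypercubes of composite dimension has remained open.
The difficulty is that the angles $\arccos(1-2j/d)$ then satisfy further relations, which depend on how the
prime factors of $d$ split in many imaginary quadratic fields.

We answer this question completely. The answer depends only on the power of two in $d$:
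the hypercube $Q_d$ has pretty good state transfer exactly when that power is $1$, $2$ or $8$.
So $Q_8$ and $Q_{24}$ have it, while $Q_4$, $Q_{12}$, $Q_{16}$ and $Q_{32}$ do not.

Our method has a parallel in the work of Acuaviva et al.\ \cite{ACE} on rooted products in continuous time,
which builds on Kempton, Lippner and Yau \cite{KLY}.
They verify the hypothesis of Kronecker's theorem without finding the relations among the eigenvalues.
Instead, they apply the field trace to an arbitrary relation and obtain just the congruence on its coefficients that is needed.
In discrete time the relations are multiplicative, and we use a homomorphism built from a $2$-adic valuation.
This treats all the quadratic fields at once.

The argument is not special to hypercubes.
We prove that perfect state transfer in continuous time implies pretty good state transfer in the Grover walk
for every regular graph whose valency is not divisible by $4$.
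The same argument gives $\epsilon$-uniform mixing on Hamming graphs of unbounded diameter.
This phenomenon was introduced for Grover walks by Zhan \cite{ZhanMixing}, who found strongly regular examples.

A second ingredient of \cite{ACE,KLY} is a loop of transcendental weight (see Ballif et al.\ \cite{BKL} for edges).
Grover walks with loops are known as lackadaisical walks (see Wong \cite{Wong}).
We show that transcendental loops at all vertices make strong cospectrality sufficient for pretty good state transfer.
A theorem of Bombieri, Masser and Zannier \cite{BMZ} then lets us replace the transcendental weight by any large integer.

\section{Preliminary}

Throughout, a graph $X$ is connected and has at least two vertices.
It is given by a symmetric matrix $W$ of nonnegative weights, whose diagonal entries are the weights of the loops.
Let $\deg(u)=\sum_v W_{u,v}$ and let $\Delta$ be the diagonal matrix of degrees.
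The {\em arcs} of $X$ are the ordered pairs $(u,v)$ with $W_{u,v}>0$. For each vertex $u$, define the unit vector
\begin{equation*}
x_u = \sum_{v} \sqrt{\frac{W_{u,v}}{\deg(u)}}\; e_{(u,v)}.
\end{equation*}
Let $K$ be the matrix with columns $x_u$, and let $R$ be the permutation matrix that sends $e_{(u,v)}$ to $e_{(v,u)}$.
The transition matrix of the {\em Grover walk} is the orthogonal matrix
\begin{equation*}
U = R\,(2KK^T-I).
\end{equation*}
We have $K^TK=I$, and $K^TRK$ is the normalized adjacency matrix
\begin{equation*}
H = \Delta^{-1/2}\,W\,\Delta^{-1/2}.
\end{equation*}
Our results depend only on $H$. In particular, a loop of integer weight $\ell$ may be read as $\ell$ unweighted loops,
each of which is one arc fixed by $R$.

Let $1=\lambda_0>\lambda_1>\cdots>\lambda_n\geq -1$ be the distinct eigenvalues of $H$, with spectral decomposition
$H=\sum_r \lambda_r E_r$. By the Perron--Frobenius theorem, $E_0$ has positive entries. We write
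\begin{equation*}
\theta_r=\arccos\lambda_r \quad\text{and}\quad \alpha_r=e^{\ii\theta_r}.
\end{equation*}
The {\em eigenvalue support} of a vector $y$ is $\Phi_y=\{r : E_r y\neq 0\}$, and $\Phi_a$ stands for $\Phi_{e_a}$.
Vertices $a$ and $b$ are {\em strongly cospectral} if there are $\sigma_r\in\{0,1\}$ such that
\begin{equation}
\label{Eqn:SC}
E_r e_b = (-1)^{\sigma_r}E_r e_a \quad \text{for all $r$.}
\end{equation}
In that case $\sigma_0=0$, because $E_0$ is positive.

The following identity is well known (see Szegedy \cite{Szegedy} and Kubota and Segawa \cite{KS}).

\begin{lemma}
\label{Lem:Cheb}
For every integer $t\geq 0$, we have $K^TU^tK=\sum_r \cos(t\theta_r)E_r$.
\end{lemma}
\begin{proof}
We have $UK=RK$ and $U^2K=R(2KH-RK)=2UKH-K$.
Hence the matrices $M_t=K^TU^tK$ satisfy $M_0=I$, $M_1=H$ and $M_{t+2}=2M_{t+1}H-M_t$.
The right-hand side satisfies the same recurrence with the same initial values.
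\end{proof}

\begin{theorem}[Kronecker; see Chapter III of \cite{Cassels}]
\label{Thm:Kron}
Let $z_1,\ldots,z_m$ and $w_1,\ldots,w_m$ be complex numbers of modulus one.
There is a sequence of nonnegative integers $t$ along which $z_r^t\to w_r$ for every $r$ if and only if,
for all integers $l_1,\ldots,l_m$,
\begin{equation*}
\prod_r z_r^{l_r}=1 \quad\text{implies}\quad \prod_r w_r^{l_r}=1.
\end{equation*}
\end{theorem}

The theorem is often stated for $t\in\ZZ$.
The two forms are equivalent, since there are arbitrarily large $t$ for which every $z_r^t$ is close to $1$.

A {\em relation} on a set $\Phi$ of indices is a family of integers $(l_r)_{r\in\Phi}$ with $\prod_{r\in\Phi}\alpha_r^{l_r}=1$.
Given $\sigma_r\in\{0,1\}$ for $r\in\Phi$, we call the relation {\em odd} if $\sum_r l_r\sigma_r$ is odd.

\begin{lemma}
\label{Lem:Limit}
Let $y$ be a real unit vector, let $\sigma_r\in\{0,1\}$ for $r\in\Phi_y$, and put $y'=\sum_{r\in\Phi_y}(-1)^{\sigma_r}E_ry$.
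If there is no odd relation on $\Phi_y$, then $U^tKy\to Ky'$ along some sequence of times $t$.
\end{lemma}
\begin{proof}
By Theorem~\ref{Thm:Kron}, there is a sequence along which $\alpha_r^t\to(-1)^{\sigma_r}$ for all $r\in\Phi_y$.
Lemma~\ref{Lem:Cheb} gives $K^TU^tKy\to y'$. Since $y'$ is a unit vector,
\begin{equation*}
\Vert U^tKy-Ky'\Vert^2 = 2-2\,(y')^TK^TU^tKy \longrightarrow 0. \qedhere
\end{equation*}
\end{proof}

The next theorem is the real case of the criterion of Chan and Zhan \cite{CZ}. We include a proof.

\begin{theorem}
\label{Thm:PGST}
The Grover walk on $X$ has pretty good state transfer from $a$ to $b$ if and only if
\begin{enumerate}[i.]
\item $a$ and $b$ are strongly cospectral, with signs $\sigma_r$ as in Equation~(\ref{Eqn:SC}), and
\item there is no odd relation on $\Phi_a$.
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency is Lemma~\ref{Lem:Limit} with $y=e_a$.

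Conversely, take a sequence of times along which $\vert x_b^TU^tx_a\vert\to 1$ and each $\cos(t\theta_r)$ converges to a limit $c_r$.
The vector $y'=\sum_r c_rE_re_a$ has norm at most one, and its $b$-entry is $\pm1$ by Lemma~\ref{Lem:Cheb}.
So $y'=\pm e_b$. Since $c_0=1$ and $E_0$ is positive, $y'=e_b$. Thus $E_re_b=c_rE_re_a$ for all $r$.
As $y'$ is a unit vector, $c_r=\pm1$ for all $r\in\Phi_a$, which gives the first condition.
For these $r$ we also have $\alpha_r^t\to c_r$, and Theorem~\ref{Thm:Kron} gives the second.
\end{proof}

\section{Pretty good state transfer on hypercubes}
\label{Section:Cube}

For a positive rational number $N$ and an integer $j$ with $0\leq j\leq N$, define
\begin{equation*}
\omega_j = \exp\left(\ii\arccos\left(1-\frac{2j}{N}\right)\right).
\end{equation*}
These algebraic numbers satisfy
\begin{equation}
\label{Eqn:Omega}
\omega_j+\omega_j^{-1}=2-\frac{4j}{N},
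\qquad\text{or equivalently}\qquad
(\omega_j-1)^2=-\frac{4j}{N}\,\omega_j.
\end{equation}
In Section~\ref{Subsection:Parity}, we study the parity of $\sum_j jl_j$ when $\prod_j\omega_j^{l_j}=1$.
We apply the results to hypercubes in Section~\ref{Subsection:Class}.

\subsection{Parity of relations}
\label{Subsection:Parity}

Fix an extension $\nu$ of the $2$-adic valuation of $\QQ$ to the field $\Qbar\subset\CC$ of algebraic numbers, with $\nu(2)=1$.
Let
\begin{equation*}
\cO=\{z\in\Qbar:\nu(z)\geq 0\} \quad\text{and}\quad \fm=\{z\in\Qbar:\nu(z)>0\}.
\end{equation*}
Then $\cO$ is a local ring, and its residue field $\cO/\fm$ has characteristic two.

\begin{lemma}
\label{Lem:Val}
Let $z$ be a nonzero algebraic number.
If $\nu(z)=0$ then $\nu(z+z^{-1})\geq0$. Otherwise, $\nu(z+z^{-1})=-\vert\nu(z)\vert$.
\end{lemma}
\begin{proof}
In the first case both terms lie in $\cO$.
In the second they have different valuations, and the valuation of the sum is the smaller one.
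\end{proof}

\begin{lemma}
\label{Lem:Even}
Let $N$ be a positive rational number with $\nu(N)\leq 1$ or $\nu(N)=3$.
If the integers $l_j$ satisfy $\prod_j\omega_j^{l_j}=1$, then $\sum_j jl_j$ is even.
\end{lemma}
\begin{proof}
In each case we find a homomorphism that recovers $j$ modulo $2$ from $\omega_j$.
\begin{description}
\item[Case 1:] Suppose $\nu(N)\leq 1$.
Choose $c\in\Qbar$ with $c^2=-4/N$. Then $\nu(c)>0$, so $G=1+c\,\cO$ is a group under multiplication. Define
\begin{equation*}
\psi: G\longrightarrow \cO/\fm, \qquad \psi(1+cz)=z+\fm.
\end{equation*}
Since $(1+cz)(1+cz')=1+c(z+z'+czz')$ and $czz'\in\fm$, the map $\psi$ is a homomorphism to the additive group of $\cO/\fm$.

Equation~(\ref{Eqn:Omega}) and Lemma~\ref{Lem:Val} give $\nu(\omega_j)=0$ and
\begin{equation*}
\left(\frac{\omega_j-1}{c}\right)^2 = j\,\omega_j\in\cO.
\end{equation*}
Hence $\omega_j\in G$, and in particular $\omega_j\equiv 1\pmod{\fm}$.
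It follows that $\psi(\omega_j)^2=j=j^2$ in $\cO/\fm$.
Squaring is injective in characteristic two, so $\psi(\omega_j)=j$.
Applying $\psi$ to the relation gives $\sum_j jl_j=0$ in $\cO/\fm$. So this integer is even.

\item[Case 2:] Suppose $\nu(N)=3$.
The number $2-4j/N$ has valuation $-1$ when $j$ is odd, and it lies in $\cO$ when $j$ is even.
By Lemma~\ref{Lem:Val}, we have $\nu(\omega_j)=\pm1$ for odd $j$ and $\nu(\omega_j)=0$ for even $j$.
Applying $\nu$ to the relation gives
\begin{equation*}
0=\sum_j l_j\,\nu(\omega_j)\equiv\sum_j jl_j \pmod 2. \qedhere
\end{equation*}
\end{description}
\end{proof}

We now show that the lemma fails for every other positive integer $N$.

\begin{lemma}
\label{Lem:Odd}
Let $N$ be a positive integer with $\nu(N)=2$ or $\nu(N)\geq 4$.
There are integers $l_j$, for $0\leq j\leq N/2$, such that $\prod_j\omega_j^{l_j}=1$ and $\sum_j jl_j$ is odd.
\end{lemma}
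\begin{proof}
In both cases the index $N/2$ is even and $\omega_{N/2}=\ii$.
\begin{description}
\item[Case 1:] Suppose $\nu(N)=2$.
The index $N/4$ is odd and $\omega_{N/4}=e^{\ii\pi/3}$.
The required relation is $\omega_{N/4}^3\,\omega_{N/2}^2=1$.

\item[Case 2:] Suppose $s=\nu(N)\geq 4$.
The index $N/8$ is even. Put $\omega=\omega_{N/8}$.
Then $\omega+\omega^{-1}=3/2$, and Lemma~\ref{Lem:Val} gives $\nu(\omega)=\pm1$.

The number $\omega^{s-2}+\omega^{2-s}$ is a polynomial in $3/2$ with integer coefficients, so it lies in $\ZZ[1/2]$.
By Lemma~\ref{Lem:Val}, its valuation is $2-s$. Hence the real part of $\omega^{s-2}$ is
\begin{equation*}
\mu=\frac{q}{2^{s-1}}, \quad\text{for some odd integer $q$.}
\end{equation*}
Define
\begin{equation*}
h=\frac{N(1-\vert\mu\vert)}{2}=\frac{N}{2^s}\left(2^{s-1}-\vert q\vert\right).
\end{equation*}
This is an odd integer between $0$ and $N/2$, and $\omega_h$ has real part $\vert\mu\vert$.
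Two numbers of modulus one with the same real part are equal or inverse to each other.
Therefore $\omega_h=\pm\,\omega^{\pm(s-2)}$ for some choice of the two signs.
Since $-1=\omega_{N/2}^2$, we obtain a relation
\begin{equation*}
\omega_h\;\omega_{N/8}^{\,l}\;\omega_{N/2}^{\,l'}=1
\end{equation*}
with $l=\pm(s-2)$ and $l'\in\{0,2\}$. The sum $h+lN/8+l'N/2$ is odd. \qedhere
\end{description}
\end{proof}

\subsection{The classification}
\label{Subsection:Class}

The hypercube $Q_d$ has vertex set $\ZZ_2^d$, and two vertices are adjacent if they differ in one coordinate.
Let $Q_d^{(\ell)}$ be the graph obtained by adding a loop of weight $\ell$ at each vertex.

\begin{theorem}
\label{Thm:Cube}
Let $d\geq 1$ and $0\leq\ell\leq d$ be integers.
The Grover walk on $Q_d^{(\ell)}$ has pretty good state transfer between distinct vertices $a$ and $b$ if and only if
$a$ and $b$ are antipodal and one of the following holds.
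\begin{enumerate}
\item $d+\ell$ is not divisible by $4$.
\item $d+\ell\equiv 8\pmod{16}$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $a$ and $b$ are strongly cospectral, then $e_b=f(H)e_a$ for some polynomial $f$.
So every automorphism that fixes $a$ also fixes $b$, and $b$ must be the antipode of $a$.

Let $N=d+\ell$. For $w\in\ZZ_2^d$ of Hamming weight $j$, the character $u\mapsto(-1)^{u\cdot w}$ is an eigenvector of $H$ with eigenvalue
\begin{equation*}
\lambda_j=\frac{d-2j+\ell}{d+\ell}=1-\frac{2j}{N}.
\end{equation*}
Hence $\alpha_j=\omega_j$ for $j=0,\ldots,d$.
The characters vanish nowhere, so $\Phi_a=\{0,\ldots,d\}$.
Passing from a vertex to its antipode multiplies a character of weight $j$ by $(-1)^j$.
Thus antipodal vertices are strongly cospectral with $\sigma_j\equiv j\pmod 2$.

If one of the two conditions holds, then $\nu(N)\in\{0,1,3\}$ and there is no odd relation by Lemma~\ref{Lem:Even}.
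Otherwise, Lemma~\ref{Lem:Odd} gives an odd relation that uses only indices $j\leq N/2\leq d$.
The result follows from Theorem~\ref{Thm:PGST}.
\end{proof}

Taking $\ell=0$ gives our main result.

\begin{corollary}
\label{Cor:Cube}
The Grover walk on $Q_d$ has pretty good state transfer between antipodal vertices if and only if
$d$ is not divisible by $4$ or $d\equiv 8\pmod{16}$.
\end{corollary}

\begin{example}
In $Q_9$, the identity $\cos(2\arccos\frac13)=-\frac79$ gives the relation $\alpha_3^2=\alpha_8$.
This relation is not odd, as Lemma~\ref{Lem:Even} predicts.
In $Q_{16}$, the identity $\cos(2\arccos\frac34)=\frac18$ gives $\alpha_2^2=\alpha_7$.
Transfer would need $\alpha_2^t\to 1$ and $\alpha_7^t\to-1$ along the same times, which is impossible.
\end{example}

\section{From continuous time to discrete time}

The proof of Theorem~\ref{Thm:Cube} uses two features of the hypercube.
Its eigenvalues lie in an arithmetic progression, and the signs alternate along that progression.
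We show in Section~\ref{Subsection:PST} that every graph with perfect state transfer has these features.
Section~\ref{Subsection:Mixing} gives an application to mixing.

\subsection{Perfect state transfer}
\label{Subsection:PST}

A real symmetric matrix $M$ has {\em perfect state transfer} from $a$ to $b\neq a$ at time $\tau>0$ if
$e^{-\ii\tau M}e_a$ is a scalar multiple of $e_b$.
The description of the eigenvalues in the next proof is standard in the continuous-time theory (see \cite{CG}).

\begin{theorem}
\label{Thm:Transfer}
Let $X$ have rational weights, and suppose $H$ has perfect state transfer from $a$ to $b$ at time $\tau$.
Then $N=2\tau/\pi$ is rational.
If $\nu(N)\leq 1$ or $\nu(N)=3$, then the Grover walk on $X$ has pretty good state transfer from $a$ to $b$.
\end{theorem}
\begin{proof}
Write $e^{-\ii\tau H}e_a=\eta\, e_b$, where $\vert\eta\vert=1$.
Multiplying by the positive matrix $E_0$ shows that $\eta=e^{-\ii\tau}$. Hence
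\begin{equation*}
E_re_b=e^{\ii\tau(1-\lambda_r)}E_re_a \quad\text{for all $r$.}
\end{equation*}
These vectors are real. So for each $r\in\Phi_a$ there is an integer $j_r$ with
\begin{equation}
\label{Eqn:Progression}
\lambda_r=1-\frac{2j_r}{N} \qquad\text{and}\qquad E_re_b=(-1)^{j_r}E_re_a.
\end{equation}
We have $0\leq j_r\leq N$ because $\vert\lambda_r\vert\leq1$. Some $j_r$ is odd because $a\neq b$.

The matrix $H$ is conjugate, by a diagonal matrix, to the rational matrix $\Delta^{-1}W$.
So $(E_r)_{a,a}=\Vert E_re_a\Vert^2$ is also the $(a,a)$-entry of the $\lambda_r$-projection of $\Delta^{-1}W$.
Automorphisms of $\Qbar$ permute these projections, and therefore they permute the eigenvalues $\lambda_r$ with $r\in\Phi_a$.
It follows that
\begin{equation*}
\sum_{r\in\Phi_a}(1-\lambda_r)=\frac{2}{N}\sum_{r\in\Phi_a}j_r
\end{equation*}
is rational. It is also positive, so $N$ is rational.

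By Equation~(\ref{Eqn:Progression}), the vertices $a$ and $b$ are strongly cospectral with $\sigma_r\equiv j_r\pmod 2$,
and $\alpha_r=\omega_{j_r}$. Now apply Lemma~\ref{Lem:Even} and Theorem~\ref{Thm:PGST}.
\end{proof}

For regular graphs, the valency alone gives a sufficient condition.
The parity step in the proof is in the spirit of the known bounds on the transfer time (see Section 2.1 of \cite{CG}).

\begin{corollary}
\label{Cor:Regular}
Let $W$ have integer entries and constant row sum $k$, and suppose $W$ has perfect state transfer from $a$ to $b$.
\begin{enumerate}
\item If $k$ is not divisible by $4$, then the Grover walk on $X$ has pretty good state transfer from $a$ to $b$.
\item If $k$ is divisible by $4$, then the same holds after adding one loop at each vertex.
\end{enumerate}
\end{corollary}
\begin{proof}
The matrix $H=W/k$ also has perfect state transfer. Take $N$ and $j_r$ as in Theorem~\ref{Thm:Transfer}, and put $g=2k/N$.
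For $r\in\Phi_a$, the number $k\lambda_r=k-gj_r$ is a rational eigenvalue of $W$, and so it is an integer.
Since some $j_r$ is odd, $\nu(g)\geq0$.

Suppose $\nu(g)=0$. Then $k\lambda_r\equiv k+j_r\pmod2$.
The vector $e_a+e_b$ lies in the sum of the eigenspaces with $j_r$ even, and $e_a-e_b$ lies in the sum of those with $j_r$ odd.
Modulo $2$ they are the same nonzero vector. This vector is annihilated by a power of $W-kI$ and by a power of $W-(k+1)I$.
That is impossible, because the polynomials $z-k$ and $z-k-1$ are coprime over $\ZZ_2$.

Hence $\nu(g)\geq1$ and $\nu(N)=1+\nu(k)-\nu(g)\leq\nu(k)$. Theorem~\ref{Thm:Transfer} gives the first part.
The second follows by applying the first to $W+I$, which has odd row sum and the same perfect state transfer.
\end{proof}

Corollary~\ref{Cor:Cube} shows that the loops in the second part cannot be omitted.

\begin{example}
Give the edges of $Q_d$ in direction $i$ a positive odd weight $w_i$.
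The weight matrix has perfect state transfer between antipodal vertices at time $\pi/2$, so $N=w_1+\cdots+w_d$.
When $4$ divides $d$, it is enough to take $w_1=3$ and all other weights equal to $1$.
Thus a single fixed weight on one arc at each vertex serves for every dimension excluded by Corollary~\ref{Cor:Cube}
(compare \cite{ZhanCoins}).
\end{example}

\subsection{Uniform mixing}
\label{Subsection:Mixing}

Following Zhan \cite{ZhanMixing}, we say the Grover walk has {\em $\epsilon$-uniform mixing} from $a$ if
$U^tx_a$ comes arbitrarily close to a vector whose entries all have the same modulus.
The Hamming graph $H(d,4)$ is the $d$-th Cartesian power of the complete graph on four vertices.

\begin{theorem}
If $d$ is not divisible by $8$, or if $d\equiv16\pmod{32}$, then the Grover walk on $H(d,4)$ has $\epsilon$-uniform mixing from every vertex.
\end{theorem}
\begin{proof}
The adjacency eigenvalues are $3d-4j$, for $j=0,\ldots,d$. So $\lambda_j=1-2j/N$ with $N=3d/2$.
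Our hypothesis says that $\nu(N)\leq1$ or $\nu(N)=3$.
By Lemmas~\ref{Lem:Even} and \ref{Lem:Limit}, the state $U^tx_a$ comes arbitrarily close to $KMe_a$, where
\begin{equation*}
M=\sum_{j=0}^d(-1)^jE_j=\left(\tfrac12J_4-I_4\right)^{\otimes d}
\end{equation*}
and $J_4$ is the all-ones matrix. Every entry of $M$ is $\pm2^{-d}$, so every entry of $KMe_a$ is $\pm2^{-d}/\sqrt{3d}$.
\end{proof}

\section{Multiple pretty good state transfer with loops}

In this section, $X$ is any graph with rational weights.
For $\gamma>0$, let $X_\gamma$ be the graph with weight matrix $W+\gamma\Delta$.
When $X$ is $k$-regular, this adds a loop of weight $\gamma k$ at each vertex.
The normalized adjacency matrix of $X_\gamma$ is $(H+\gamma I)/(1+\gamma)$, which has the same projections $E_r$ as $H$.
So $X$ and $X_\gamma$ have the same strongly cospectral pairs.

Write $\alpha_r(\gamma)$ for the numbers $\alpha_r$ of $X_\gamma$. Then $\alpha_0(\gamma)=1$ and, for $r=1,\ldots,n$,
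\begin{equation}
\label{Eqn:Loop}
\alpha_r(\gamma)+\alpha_r(\gamma)^{-1}=2-c_ru,
\qquad\text{where}\quad c_r=2(1-\lambda_r) \quad\text{and}\quad u=\frac{1}{1+\gamma}.
\end{equation}
The numbers $c_1,\ldots,c_n$ are algebraic, distinct and nonzero.

\begin{lemma}
\label{Lem:Kummer}
Let $u$ be transcendental over $\Qbar$, and let $z_r$ satisfy $z_r+z_r^{-1}=2-c_ru$ for $r=1,\ldots,n$.
Then $L=\Qbar(u,z_1,\ldots,z_n)$ has degree $2^n$ over $\Qbar(u)$.
Further, if $\prod_rz_r^{l_r}\in\Qbar$ for some integers $l_r$, then every $l_r$ is zero.
\end{lemma}
\begin{proof}
The quadratic equation for $z_r$ has discriminant $c_ru(c_ru-4)$.
This has a simple zero at $u=4/c_r$, where none of the other discriminants vanishes.
So no nonempty product of distinct discriminants is a square in $\Qbar(u)$.
By Kummer theory, $L$ has degree $2^n$, and for each $r$ it has an automorphism over $\Qbar(u)$ that inverts $z_r$ and fixes the other $z_s$.
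Applying this automorphism to a product that lies in $\Qbar$ gives $z_r^{2l_r}=1$.
Since $z_r$ is transcendental, $l_r=0$.
\end{proof}

To pass from transcendental weights to rational ones, we use Theorem 1 of \cite{BMZ}.

\begin{theorem}[Bombieri, Masser and Zannier]
\label{Thm:BMZ}
Let $n\geq 2$, and let $C$ be a closed irreducible curve in $(\Qbar^{\,*})^n$ that is not contained in a translate of a proper subtorus.
Then the points of $C$ whose coordinates are multiplicatively dependent have bounded Weil height.
\end{theorem}

\begin{theorem}
\label{Thm:Loops}
Let $X$ have rational weights. There is a finite set $F\subset\QQ$ with the following property.
If $\gamma>0$ is transcendental or lies in $\QQ\setminus F$, then the Grover walk on $X_\gamma$ has pretty good state transfer
from $a$ to $b$ if and only if $a$ and $b$ are strongly cospectral in $X$.
\end{theorem}
\begin{proof}
Since $\sigma_0=0$, an odd relation has $l_r\neq0$ for some $r\geq1$.
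By Theorem~\ref{Thm:PGST}, it is therefore enough to show that $\alpha_1(\gamma),\ldots,\alpha_n(\gamma)$ are multiplicatively independent.
For transcendental $\gamma$, this follows from Equation~(\ref{Eqn:Loop}) and Lemma~\ref{Lem:Kummer}.

For rational $\gamma$, the point $(\alpha_1(\gamma),\ldots,\alpha_n(\gamma))$ lies on the closed subset $C$ of $(\Qbar^{\,*})^n$ defined by
\begin{equation*}
\frac{2-z_1-z_1^{-1}}{c_1}=\cdots=\frac{2-z_n-z_n^{-1}}{c_n}.
\end{equation*}
Calling the common value $u$, we see that these equations define the ring
\begin{equation*}
B=\Qbar[u,z_1,\ldots,z_n]\,\big/\,\left(z_r^2-(2-c_ru)z_r+1 \;:\; r=1,\ldots,n\right).
\end{equation*}
This ring is a free $\Qbar[u]$-module of rank $2^n$, so it embeds in $B\otimes_{\Qbar[u]}\Qbar(u)$.
By Lemma~\ref{Lem:Kummer}, the latter is the field $L$.
Hence $C$ is an irreducible curve with function field $L$.
By the same lemma, no nontrivial monomial is constant on $C$, so $C$ lies in no translate of a proper subtorus.

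Suppose the numbers $\alpha_r(\gamma)$ are multiplicatively dependent.
Then the height of $\alpha_1(\gamma)$ is bounded independently of $\gamma$.
For $n\geq2$ this is Theorem~\ref{Thm:BMZ}, and for $n=1$ it holds because $\alpha_1(\gamma)$ is a root of unity.
By Equation~(\ref{Eqn:Loop}), $\gamma$ is a fixed rational function of $\alpha_1(\gamma)$ with algebraic coefficients,
so its height is bounded as well.
Only finitely many rational numbers have bounded height, and we take $F$ to be the set of them.
\end{proof}

\begin{corollary}
\label{Cor:Loops}
Let $X$ be a regular graph with rational weights. For all but finitely many positive integers $\ell$,
the Grover walk on $X$ with $\ell$ loops added at each vertex has pretty good state transfer between every two strongly cospectral vertices.
\end{corollary}

For example, in an antipodal distance-regular graph with classes of size two, the antipodal map is an involution that is a polynomial in $H$.
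So Corollary~\ref{Cor:Loops} gives transfer between antipodal vertices in every such graph, including the Johnson graphs $J(2m,m)$.
The transfer need not be monogamous. If the directions of $Q_d$ have weights $1,2,\ldots,2^{d-1}$, then all eigenvalues are simple
and have $\pm1$ eigenvectors. With enough loops, this graph has pretty good state transfer between all pairs of vertices.

\begin{remark}
\ 
\begin{itemize}
\item
For $Q_d^{(\ell)}$ with $\ell>d$, the two conditions of Theorem~\ref{Thm:Cube} are still sufficient, with the same proof.
By Corollary~\ref{Cor:Loops}, they are no longer necessary when $\ell$ is large.
We do not determine the finitely many $\ell>d$ for which transfer fails.
\item
Our proofs use Kronecker's theorem only qualitatively. They give no bound on the number of steps needed to reach a given accuracy.
\end{itemize}
\end{remark}

\end{document}
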